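\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\hq}{\widehat{q}}
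\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Formality criteria in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Manetti, in characteristic $0$ formality is equivalent to the $E_2$-degeneration of the Chevalley--Eilenberg spectral sequence. We show that this fails in every positive characteristic, and that it becomes true over every field, for minimal $L_\infty$- and $A_\infty$-algebras of finite type, after passing to divided powers of the Chevalley--Eilenberg complex. We also give an Euler derivation criterion valid over every commutative ring, and we prove that formality descends along separable field extensions.
\end{abstract}

\maketitle

\section{Introduction}

A differential graded algebra is formal when it is quasi-isomorphic to its cohomology. This property has strong consequences in rational homotopy theory \cite{DGMS} and in deformation theory \cite{GM}, and it is useful to be able to detect it by linear algebra.

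In characteristic $0$ this is possible. After the work of Kaledin and Lunts \cite{Ka,Lu}, Manetti proved that three conditions on a DG-Lie algebra $L$, or on a minimal $L_\infty[1]$-algebra, are equivalent \cite[Theorems 3.3 and 6.3]{Ma}: formality; degeneration at $E_2$ of the spectral sequence computing $H^*_{CE}(L,L)$; survival of the class of the Euler derivation $x\mapsto\bar x\,x$. Melani and Rubi\'o extended the theorem to Koszul operads \cite{MR}, see also \cite{Ml}. A closely related criterion for $A_\infty$-algebras, due to Seidel, appears in \cite{AS}.

Outside characteristic $0$ the best results of this kind that we know are Emprin's \cite{E1,E2}. If $n!$ is invertible in the ground ring, then the Kaledin class and the Euler class both detect $n$-formality, that is, the possibility of removing the operations $q_3,\ldots,q_{n+2}$ from a minimal model. In characteristic $p$ this reaches the operations of arity at most $p+1$. Her descent theorem has the same restriction, and she shows that in positive characteristic formality need not descend along faithfully flat extensions \cite{E2}. In another direction, Drummond-Cole and Horel \cite{DCH}, extending a theorem of Sullivan \cite{Su}, deduce formality from a lifting of the automorphism $x\mapsto\alpha^{\bar x}x$; see \cite{E1,E2} for other automorphisms. This requires a unit $\alpha$ such that every $\alpha^k-1$, $k>0$, is invertible, and no such unit exists in $\Z$, $\Z_p$ or $\overline{\F}_p$.

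Here we give criteria with no restriction on the arity or on the characteristic. There are two difficulties. The Euler derivation multiplies $q_n$ by $n-2$, so it does not see $q_{p+2}$. More seriously, in characteristic $p$ a cocycle need not integrate to an automorphism, and an algebra can be formal although its first higher operation is not a coboundary. The analogous phenomenon for deformations of rings is classical \cite{GS}.

We replace the Chevalley--Eilenberg complex by a divided power coalgebra on it, and the Euler class by a sequence of classes $\eps_1,\eps_p,\eps_{p^2},\ldots$. With these changes Manetti's three conditions are equivalent over every field, for algebras of finite type (Theorem~\ref{thm.main}). Over every commutative ring, and with no finiteness assumption, formality is equivalent to the existence of a lifting of the Hasse--Schmidt derivation $x\mapsto(1+t)^{\bar x}x$ (Theorem~\ref{thm.HS}). The same methods show that formality descends along every separable field extension (Theorem~\ref{thm.descent}); in characteristic $0$ this goes back to \cite{Su,HS}. Examples show that the original criterion fails as soon as $n=p$, and that neither finite type nor separability can be dropped.

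In place of the exponential map, our proofs use noncommutative polynomials that turn a family of coalgebra automorphisms into a single one. We obtain them in two ways. The first uses the structure theory of commutative Hopf algebras \cite{MM} and is close in spirit to Sweedler's work on divided power sequences \cite{Sw}. The second is a variant of the Birkhoff factorization used by Connes and Kreimer \cite{CK}.

Section~\ref{sec.ss} constructs the spectral sequence and Section~\ref{sec.results} states the results. Section~\ref{sec.invariance} proves that the spectral sequence is an invariant, and Section~\ref{sec.special} provides the substitutes for the exponential. The criteria are proved in Section~\ref{sec.proofs}, and the examples are in Section~\ref{sec.examples}.

\section{The divided power spectral sequence}\label{sec.ss}

Let $\K$ be a commutative ring and $V=\bigoplus_{i\in\Z}V^i$ a graded free $\K$-module. The degree of a homogeneous element $v$ is written $\bar v$. We say that $V$ is of \emph{finite type} if every $V^i$ has finite rank. Let $\Gamma(V)=\bigoplus_{n\ge0}\Gamma^n(V)$ be the tensor product of the divided power algebra on the even part of $V$, with divided powers $\gamma_i$, and the exterior algebra on the odd part. It is a Hopf algebra and a subcoalgebra of the tensor coalgebra. We treat two cases together:
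\[ C_n=\Gamma^n(V)\quad\text{(Lie case)},\qquad C_n=V^{\otimes n}\quad\text{(associative case)}.\]
Put $C=\bigoplus_{n\ge1}C_n$, with the reduced coproduct $\Delta$, and let $\pi\colon C\to V$ be the projection. The \emph{corestriction} of a map $f$ with values in $C$ is $\pi f$.

The coalgebra $C$ is cofree in the following standard sense. Let $C'$ be a conilpotent graded coalgebra, free as a module. In the Lie case assume that its dual algebra is graded commutative, with odd elements of square zero. Then every linear map $a\colon C'\to V$ of degree $0$ is the corestriction of a unique morphism of coalgebras, namely
\begin{equation}\label{eq.cofree}
\sum_{m\ge1}a^{\otimes m}\Delta^{m-1}\colon C'\to C.
\end{equation}
Similarly, the coderivations along a fixed morphism correspond bijectively to their corestrictions. We write $\widehat a$ for the coderivation of $C$ with corestriction $a$.

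An operator on $C$ has \emph{weight} $w$ if it maps $C_n$ to $C_{n-w}$ for every $n$. An \emph{isotopy} is a coalgebra automorphism of $C$ which is the identity on $V$. We write it as $h=\Id+h_1+h_2+\cdots$, with $h_w$ of weight $w$. The isotopies form a group $G$.

\begin{definition}
A \emph{minimal algebra} $(V,Q)$ is given by a coderivation $Q=\sum_{n\ge2}\hq_n$, with $q_n\in\Hom^1_{\K}(C_n,V)$, such that $Q^2=0$. It is \emph{formal} if $hQh^{-1}=\hq_2$ for some $h\in G$. It is \emph{$n$-formal} if, for some $h\in G$, the structure $Q'=hQh^{-1}$ has $q'_3=\cdots=q'_{n+2}=0$.
\end{definition}

In the associative case these are the minimal $A_\infty[1]$-algebras. Over any field, a DG-algebra has a minimal model, unique up to isomorphism, and it is formal if and only if its minimal model is formal \cite{LH}. In the Lie case and in characteristic $0$ we recover the minimal $L_\infty[1]$-algebras of \cite{Ma}, which play the same role for DG-Lie algebras. Over other rings we get $L_\infty[1]$-algebras with divided powers, whose Maurer--Cartan equation $\sum q_n(\gamma_n(v))=0$ has no denominators. Our results then concern formality as just defined, and not zigzags of strict DG-Lie algebras.

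The \emph{classical spectral sequence} of $(V,Q)$ is that of the Chevalley--Eilenberg (resp.\ Hochschild) complex $\Hom^*_{\K}(\K\oplus C,V)$, with differential $[Q,-]$, filtered by the number of arguments.

For the rest of this section assume that $\K$ contains a field $\F$. Put
\[ \g=\bigoplus_{i\ge0}\g^i,\qquad \g^i=\prod_{w\ge0}\g^i_w,\qquad \g^i_w=\Hom^i_{\K}(C_{w+1},V),\qquad \sB=\Gamma_{\F}(\g).\]
Notice that $\g$ is concentrated in nonnegative degrees and that \emph{the divided powers are taken over $\F$}. Let $\rho\colon\sB\otimes_{\F}C\to C$ be the morphism of $\K$-coalgebras with corestriction
\[ 1\otimes c\mapsto\pi c,\qquad a\otimes c\mapsto a(c)\quad(a\in\g),\qquad \Gamma^{\ge2}_{\F}(\g)\otimes C\mapsto0,\]
and write $\rho_x=\rho(x\otimes-)$. Then $\rho_1=\Id$ and $\rho_a=\widehat a$ for $a\in\g$. For $x\in\Gamma_{\F}^{\ge1}(\g)$, the projection of $x$ to $\g$ is $\pi\rho_x$. This is a divided power version of the construction of Oudom and Guin \cite{OG}.

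Let $D$ be the coderivation of $\sB$ with corestriction $\delta\colon\sB\to\g$, $\delta(x)=\pi[Q,\rho_x]$. In degree $0$ it is given by
\begin{equation}\label{eq.D}
D=(\Id\otimes\delta)\Delta\colon\ \sB^0\to\sB^1=\sB^0\otimes_{\F}\g^1.
\end{equation}
We write $D_n$ and $\delta_n$ for the maps obtained in the same way from $\hq_n$.

\begin{lemma}\label{lem.D}
We have $\rho_{Dx}=[Q,\rho_x]$ for every $x\in\sB$, and $D^2=0$.
\end{lemma}

\begin{proof}
The maps $Q\rho$ and $\rho(D\otimes\Id+\Id\otimes Q)$ are coderivations along $\rho$. They have the same corestriction by the definition of $\delta$, so they are equal. Hence the coderivation $D^2$ has corestriction $x\mapsto\pi\rho_{D^2x}=\pi[Q,[Q,\rho_x]]=0$.
\end{proof}

Give $\g_w$ weight $w$, and filter $\sB$ decreasingly by total weight: $\sB=\sF^0\supset\sF^1\supset\cdots$. Then $\sB/\sF^m=\bigoplus_{w<m}\sB_w$, where $\sB_w$ is the part of weight $w$ of $\Gamma_{\F}(\bigoplus_i\g_i)\subset\sB$. If $x\in\sB_w$ then $\rho_x$ has weight $w$. Therefore $D_n$ raises the weight by $n-1$, and $D=\sum_nD_n$ on every quotient $\sB/\sF^m$.

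\begin{definition}
The \emph{divided power spectral sequence} $(\sE_r^{a,b},d_r)$ of $(V,Q)$ over $\F$ is the spectral sequence of the filtered complex $(\sB,D)$.
\end{definition}

The subcomplex $\g\subset\sB$ is the classical complex, without its terms of negative degree or with no arguments. As in the classical case, $d_0=0$, the differential $d_1$ is induced by $q_2$, and $\sE_2$ depends only on $(V,q_2)$.

Let $t$ be an indeterminate and $\lambda=1+t$. Over any ring $\K$, the formula $v\mapsto\lambda^{\bar v+1}v$ extends to a power series $E$ of operators of weight $0$ on $C$ such that $\Delta E=(E\otimes E)\Delta$. For an operator $T$ of degree $i$ and weight $w$ we have $E^{-1}TE=\lambda^{w-i}T$. In particular
\begin{equation}\label{eq.E}
E^{-1}\hq_{w+2}E=\lambda^w\,\hq_{w+2},\qquad E^{-1}h_wE=\lambda^wh_w\quad(h\in G).
\end{equation}

\begin{definition}[Euler classes]
The elements $\eps_j\in\sB_0^0$ are defined by
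\[ \sum_{j\ge0}\eps_jt^j=\sum_{m\ge0}\gamma_m(\pi E-\pi).\]
\end{definition}

The right hand side is grouplike, so $\Delta\eps_j=\sum_{a+b=j}\eps_a\otimes\eps_b$. Comparing corestrictions gives $\sum_j\rho_{\eps_j}t^j=E$. Since $E$ commutes with $\hq_2$, formula \eqref{eq.D} gives $D_2\eps_j=0$. Thus $\eps_j$ defines an element of $\sE_2^{0,0}$, the \emph{$j$th Euler class}. The first one is the usual Euler derivation $\eps_1(v)=(\bar v+1)v$.

\section{Statement of the main results}\label{sec.results}

Unless otherwise stated, every result holds in both the Lie and the associative case. Put $\sN=\{1\}$ in characteristic $0$ and $\sN=\{1,p,p^2,\ldots\}$ in characteristic $p$.

\begin{theorem}[Formality criterion]\label{thm.main}
Let $\K$ be any field and $\F\subset\K$ a perfect subfield, for instance the prime field. Let $(V,Q)$ be a minimal algebra over $\K$, of finite type if the characteristic is positive. The following conditions are equivalent:
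\begin{enumerate}
\item $(V,Q)$ is formal;
\item its divided power spectral sequence over $\F$ degenerates at $\sE_2$;
\item $d_r(\eps_N)=0$ for every $r\ge2$ and every $N\in\sN$.
\end{enumerate}
\end{theorem}

The criterion holds page by page, and in this form it needs no finiteness assumption.

\begin{theorem}\label{thm.truncated}
Let $\K$ be a commutative ring containing a perfect field $\F$. For a minimal algebra $(V,Q)$ over $\K$ and an integer $n\ge1$, the following conditions are equivalent:
\begin{enumerate}
\item $(V,Q)$ is $n$-formal;
\item $d_2=\cdots=d_{n+1}=0$ in the divided power spectral sequence over $\F$;
\item $d_r(\eps_N)=0$ for $2\le r\le n+1$ and every $N\in\sN$ with $N\le n$.
\end{enumerate}
\end{theorem}

When $n!$ is invertible only $\eps_1$ occurs in (3), in agreement with \cite{Ma,E2}.

A \emph{Hasse--Schmidt derivation} of $(V,Q)$ is a power series $\Phi$ in $t$, whose coefficients are operators of degree $0$ on $C$, such that
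\[ \Phi\equiv\Id\pmod t,\qquad \Delta\Phi=(\Phi\otimes\Phi)\Delta,\qquad Q\Phi=\Phi Q.\]
We call it \emph{linear} if it has weight $0$; it is then determined by its restriction to $V$. The component $\Phi_0$ of weight $0$ of any $\Phi$ is a linear Hasse--Schmidt derivation of $(V,\hq_2)$, and we say that $\Phi$ \emph{lifts} $\Phi_0$.

\begin{theorem}[Formality over any ring]\label{thm.HS}
For a minimal algebra $(V,Q)$ over a commutative ring $\K$, the following conditions are equivalent:
\begin{enumerate}
\item $(V,Q)$ is formal;
\item every linear Hasse--Schmidt derivation of $(V,\hq_2)$ lifts to $(V,Q)$;
\item the Hasse--Schmidt derivation $E\colon v\mapsto(1+t)^{\bar v+1}v$ lifts to $(V,Q)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Separable descent]\label{thm.descent}
Let $\K$ be a field and $K$ a nonzero commutative $\K$-algebra such that $K\otimes_{\K}\overline{\K}$ is reduced, for instance a separable field extension. A minimal algebra $(V,Q)$ over $\K$ is formal if and only if $(K\otimes_{\K}V,Q)$ is formal over $K$.
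\end{theorem}

\begin{corollary}\label{cor.limit}
A minimal algebra of finite type over a field is formal if it is $n$-formal for every $n$.
\end{corollary}

\begin{proof}
Let $K$ be the ring of sequences in $\K$ modulo those which are eventually zero. For a finite extension $\K'$ of $\K$, the ring $K\otimes_{\K}\K'$ is the analogous ring for $\K'$, and so it is reduced. Hence Theorem~\ref{thm.descent} applies to $K$.

Choose isotopies $f^{(n)}$ such that $f^{(n)}Q=\hq_2f^{(n)}$ on $C_1\oplus\cdots\oplus C_{n+2}$. Fix $c\in C$. By \eqref{eq.cofree} and the finite type assumption, all the vectors $f^{(n)}(c)$ lie in one finite dimensional subspace, so they define an element $F(c)\in K\otimes_{\K}C$. The $K$-linear extension of $F$ is an isotopy with $FQ=\hq_2F$.
\end{proof}

\begin{corollary}
Let $A$ be an associative DG-algebra over a perfect field $\K$, and let $\K\subset K$ be a field extension. Then $A$ is formal if and only if $K\otimes_{\K}A$ is formal over $K$. For a space $X$ with finitely generated integral homology groups, the formality of the associative DG-algebra $C^*(X;K)$ depends only on the characteristic of the field $K$.
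\end{corollary}

\begin{proof}
Minimal models commute with extension of the ground field, and every extension of a perfect field is separable. For the last statement take for $\K$ the prime field, and use the quasi-isomorphism $K\otimes_{\K}C^*(X;\K)\to C^*(X;K)$.
\end{proof}

\begin{theorem}[Sharpness]\label{thm.sharp}
Let $\K$ be a field of characteristic $p>0$.
\begin{enumerate}
\item For every positive multiple $w$ of $p$ there is a finite dimensional minimal algebra with $Q=\hq_2+\hq_{w+2}$ which is not $w$-formal, and whose classical spectral sequence degenerates at $E_2$.
\item No finite set of Euler classes suffices in Theorem~\ref{thm.main}.
\item In the Lie case, for every field extension $\K\subset K$ which is not separable, there is a nonformal finite dimensional minimal algebra which becomes formal over $K$. If $\K$ is not perfect, Theorem~\ref{thm.main} fails for $\F=\K$.
\item In the Lie case, there is a minimal algebra of countable dimension which is $n$-formal for every $n$ but not formal. Thus Theorem~\ref{thm.main} and Corollary~\ref{cor.limit} fail without the finite type assumption.
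\end{enumerate}
\end{theorem}

\section{Invariance of the divided power spectral sequence}\label{sec.invariance}

We use the standard description
\[ Z^a_r=\{x\in\sF^a\mid Dx\in\sF^{a+r}\},\qquad \sE^a_r=\frac{Z^a_r}{Z^{a+1}_{r-1}+DZ^{a-r+1}_{r-1}}.\]
In particular, $d_2(\eps_N)=\cdots=d_r(\eps_N)=0$ if and only if $D(\eps_N+y)\in\sF^{r+1}$ for some $y\in\sF^1$ of degree $0$.

\begin{lemma}\label{lem.invariance}
For every $h\in G$ there is an isomorphism between the divided power spectral sequences of $Q$ and of $Q'=hQh^{-1}$ which preserves the Euler classes.
\end{lemma}

\begin{proof}
Let $h_*$ be the coalgebra endomorphism of $\sB$ which fixes $1$ and whose corestriction on $\Gamma_{\F}^{\ge1}(\g)$ is $x\mapsto\pi h\rho_xh^{-1}$. The coalgebra morphisms $\rho(h_*\otimes\Id)$ and $h\rho(\Id\otimes h^{-1})$ have the same corestriction, so $\rho_{h_*x}=h\rho_xh^{-1}$. Comparing corestrictions again, we see that $(h^{-1})_*$ is the inverse of $h_*$. In the same way Lemma~\ref{lem.D} gives $h_*D=D'h_*$. Finally, the corestriction of $h_*$ differs from that of the identity by terms which raise the weight. Hence $h_*$ preserves the filtration and induces the identity on the associated graded space.
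\end{proof}

\begin{lemma}\label{lem.easy}
If $(V,Q)$ is $n$-formal, then $d_r=0$ for $2\le r\le n+1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.invariance} we may assume that $D-D_2$ raises the filtration by at least $n+2$. Let $x\in Z^a_r$, with $2\le r\le n+1$, and let $x_a\in\sB_a$ be its component of weight $a$. Since $r\ge2$ we have $D_2x_a=0$, and so $Dx_a\in\sF^{a+n+2}\subset\sF^{a+r+1}$. It follows that $x-x_a\in Z^{a+1}_{r-1}$ and $d_r[x]=d_r[x_a]=0$.
\end{proof}

The same argument applies to the classical spectral sequence, cf.\ \cite[Lemma A.1]{Ma}.

\section{Specialization of families of isotopies}\label{sec.special}

Let $\F\subset\K$ be a subfield, and let $R=\F\oplus R_+$, with $R_+=\bigoplus_{i>0}R_i$, be a commutative $\F$-algebra graded by weight. Weights carry no Koszul signs, and tensor products involving $R$ are over $\F$. An \emph{$R$-family} is an $R\otimes\K$-linear coalgebra automorphism
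\[ F=\Id+F_1+F_2+\cdots\]
of $R\otimes C$ such that $F_i(C_n)\subset R_i\otimes C_{n-i}$. We want to construct an isotopy by applying a linear functional to the coefficients of $F$. Since the functional need not be multiplicative, we first enlarge $R$.

Let $A=\bigoplus_{n\ge0}R_+^{\otimes n}$, graded by total weight; we write its elements as words $(a_1|\cdots|a_n)$. Give it the deconcatenation coproduct and the quasi-shuffle product \cite{Ho}, for which the empty word is the unit and
\[ (a|u)*(b|v)=\bigl(a\,|\,u*(b|v)\bigr)+\bigl(b\,|\,(a|u)*v\bigr)+(ab\,|\,u*v).\]
For $a\in R_+$ let $a^{(i)}\in R^{\otimes m}$ be $a$ placed in the $i$th factor, and define
\[ \iota_m\colon A\to R^{\otimes m},\qquad \iota_m(a_1|\cdots|a_n)=\sum_{1\le i_1<\cdots<i_n\le m}a_1^{(i_1)}\cdots a_n^{(i_n)}.\]
The map $\iota_m$ is multiplicative: the three terms of the recursion correspond to the three possible orderings of the first indices. It is injective in weights $\le m$, and $\iota_{m+n}=(\iota_m\otimes\iota_n)\Delta$. It follows that $A$ is a connected graded commutative Hopf algebra. The elements of $R_+\subset A$ are primitive, and in characteristic $p$ we have $(a)^{*p}=(a^p)$.

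We say that a linear map $\phi\colon A\to\F$ is \emph{multiplicative up to weight $w$} if $\phi(1)=1$ and $\phi(a*b)=\phi(a)\phi(b)$ whenever $a\in A_i$, $b\in A_j$ and $i+j\le w$. For an $R$-family $F$ define
\[ \widetilde F_i=\sum_{\substack{i_1+\cdots+i_n=i\\ i_1,\ldots,i_n>0}}F_{i_1}^{(1)}\cdots F_{i_n}^{(n)}\colon\ C\to A_i\otimes C,\qquad F^\phi_i=(\phi\otimes\Id)\widetilde F_i.\]
Here the operators are composed on $C$, and the coefficient of $F^{(j)}$ is placed in the $j$th tensor factor.

\begin{lemma}\label{lem.special}
Let $F$ be an $R$-family and let $\phi$ be multiplicative up to weight $w$.
\begin{enumerate}
\item There is an isotopy $f$ with $f_i=F_i^\phi$ for $1\le i\le w$. If $\phi$ is a morphism of algebras, then $F^\phi=\Id+\sum_{i>0}F_i^\phi$ is an isotopy.
\item $F^\phi_w-(\phi\otimes\Id)F_w$ depends only on $\phi$ and $F_1,\ldots,F_{w-1}$.
\item If $F_1,\ldots,F_{w-1}$ commute with $\hq_2$, then so do $F^\phi_1,\ldots,F^\phi_{w-1}$, and
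\[ [\hq_2,F^\phi_w]=(\phi\otimes\Id)[\hq_2,F_w].\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\widetilde F=\Id+\sum_{i>0}\widetilde F_i$. Its image under $\iota_m$ is $F^{(1)}\cdots F^{(m)}$, a composition of coalgebra automorphisms of $R^{\otimes m}\otimes C$. Since $\iota_m$ is multiplicative and injective in weights $\le m$, it follows that $\widetilde F$ is an $A$-family. Applying $\phi$, and setting $F_0^\phi=\Id$, we get
\[ \Delta F_i^\phi=\sum_{a+b=i}(F_a^\phi\otimes F_b^\phi)\Delta,\qquad i\le w.\]
Let $f$ be the isotopy with corestriction $\sum_{i\le w}\pi F_i^\phi$. By induction on $i\le w$, the difference $f_i-F_i^\phi$ is a coderivation with zero corestriction, and so it vanishes. This proves (1). Items (2) and (3) hold because $\widetilde F_i-F_i$ is a sum of compositions of $F_1,\ldots,F_{i-1}$.
\end{proof}

To find enough functionals $\phi$ we use two classical facts. Let $H$ be a connected commutative Hopf algebra over a perfect field, graded by weight and finite dimensional in each weight. (To apply the cited results, double the weights.)
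\begin{enumerate}
\item[(H1)] As an algebra, $H$ is a tensor product of polynomial algebras and truncated polynomial algebras, each on one homogeneous generator. In characteristic $0$ there are no truncated factors \cite[Theorems 7.5 and 7.11]{MM}.
\item[(H2)] A primitive element of $H$ which is decomposable, i.e.\ lies in $H_+^2$, is zero in characteristic $0$ and is a $p$th power in characteristic $p$ \cite[Propositions 4.17 and 4.21]{MM}.
\end{enumerate}

\begin{lemma}\label{lem.perfect}
Assume that $\F$ is perfect and $R$ is finite dimensional. Every linear map $\ell\colon R_w\to\F$, $w>0$, extends to a map $\phi\colon A\to\F$ which is multiplicative up to weight $w$.
\end{lemma}

\begin{proof}
In characteristic $0$, by (H1) and (H2), a basis of $R_w$ is part of a system of free generators of $A$, and the claim is clear.

In characteristic $p$, choose generators $x_i$ of $A$ as in (H1), of weights $w_i$. Since $\F$ is perfect, the set $A^{[r]}$ of $p^r$th powers is a graded Hopf subalgebra of $A$. The nonzero elements $x_i^{p^r}$ give a basis of its space of indecomposables. Put
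\[ P_r=R_w\cap A^{[r]},\qquad I_r=\{i\mid p^rw_i=w,\ x_i^{p^r}\ne0\}.\]
Then $P_0=R_w$, and $P_r=0$ if $p^r$ does not divide $w$.

Choose scalars $c_i$, with $c_i=0$ for $i\notin\bigcup_rI_r$, and define $\phi$ on the basis of nonzero monomials by the substitution $x_i\mapsto c_i$. For $i\in\bigcup_rI_r$ no power of $x_i$ of weight $\le w$ vanishes. Hence $\phi$ is multiplicative up to weight $w$.

We determine the $c_i$, $i\in I_r$, by descending induction on $r$, so that $\phi=\ell$ on $P_r$. Assume this done for $r+1$. The values of the generators of weight $<w/p^r$ are then fixed, and only these occur in $P_{r+1}$. Let $y_1,\ldots,y_m$ be a basis of a complement of $P_{r+1}$ in $P_r$, and write
\[ y_j=\sum_{i\in I_r}a_{ji}\,x_i^{p^r}+z_j,\]
where $z_j$ is a polynomial in generators of weight $<w/p^r$. By (H2), applied to $A^{[r]}$, the matrix $(a_{ji})$ has rank $m$. Since $\F$ is perfect, the equations $\sum_ia_{ji}c_i^{p^r}=\ell(y_j)-\phi(z_j)$ have a solution.
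\end{proof}

\begin{lemma}\label{lem.separable}
Let $\F$ be any field and $K\ne0$ a commutative $\F$-algebra with $K\otimes\overline{\F}$ reduced. Let $R=\F\oplus sK[s]$, with $s$ of weight $1$. There is a morphism of algebras $\phi\colon A\to\F$ which takes the value $1$ on every one-letter word $(s^w)$, $w>0$.
\end{lemma}

\begin{proof}
Over $\overline{\F}$ a tensor product of reduced algebras is reduced. Using the maps $\iota_m$, we see that $A\otimes\overline{\F}$ is reduced. Every finite subset of $A$ lies in a finitely generated graded Hopf subalgebra $H$, and $H\otimes\overline{\F}$ is a polynomial algebra by (H1).

By (H2), applied to the algebras $H\otimes\overline{\F}$, the word $(s^w)$ is indecomposable in $A$ whenever $w\ne0$ in $\F$. These words have distinct weights, so they are part of a family of homogeneous elements $x_i$ which lifts a basis of $A_+/A_+^2$. The $x_i$ generate $A$. Any finitely many of them lie in some $H$ and are linearly independent in $H_+/H_+^2$, hence algebraically independent. So we can define $\phi$ by $\phi(x_i)=1$. In characteristic $p$ the remaining words are covered by the formula $(s^{pw})=(s^w)^{*p}$.
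\end{proof}

The second construction works over any commutative ring $\K$. Let $\sG$ be the group of series
\[ F=\Id+\sum_{w\ge1}F_w,\qquad F_w=\sum_{j\ge0}F_{w,j}\,t^j,\]
such that $\Delta F=(F\otimes F)\Delta$, where $F_{w,j}$ is an operator of degree $0$ and weight $w$ on $C$. Let $\sG^-,\sG^0,\sG^+$ be the subgroups in which only terms with $j<w$, $j=w$, $j>w$, respectively, are allowed. Each of these three sets of pairs $(w,j)$ is closed under addition. By \eqref{eq.cofree}, membership in each subgroup can therefore be tested on the corestriction. Setting $t=1$ maps $\sG^0$ to $G$.

\begin{lemma}\label{lem.birkhoff}
Every $F\in\sG$ has a unique factorization $F=F^-F^0F^+$ with $F^\pm\in\sG^\pm$ and $F^0\in\sG^0$. The difference $F^0_{w,w}-F_{w,w}$ is a universal noncommutative polynomial in the operators $F_{i,j}$ with $i<w$.
\end{lemma}

\begin{proof}
In weight $w$ the equation says that $F^-_w+F^0_w+F^+_w$ equals $F_w$ minus a sum of products of components of smaller weight. The three summands involve different powers of $t$. Uniqueness and the last assertion follow by induction.

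For existence, assume that we have $a\in\sG^-$, $b\in\sG^0$, $c\in\sG^+$ with $F=abc$ in weights $<w$. The coefficients of $(F-abc)_w$ are then coderivations, say $(F-abc)_w=\sum_j\widehat{\alpha_j}\,t^j$. Add $\alpha_jt^j$ to the corestriction of $a$, $b$ or $c$, according as $j<w$, $j=w$ or $j>w$. This does not change the components of weight $<w$, and now $F=abc$ also in weight $w$. The process converges weight by weight.
\end{proof}

\section{Formality criteria for minimal algebras}\label{sec.proofs}

The next proposition takes the place of \cite[Lemma 6.2]{Ma}.

\begin{proposition}\label{prop.key}
Let $\F\subset\K$ be a perfect field. Let $w,N\ge1$ be such that $\binom wN\ne0$ in $\F$, and assume that $q_i=0$ for $2<i<w+2$. If $d_r(\eps_N)=0$ for $2\le r\le w+1$, then $(V,Q)$ is $w$-formal.
\end{proposition}

\begin{proof}
There is $y'\in\sF^1$ of degree $0$ with $D(\eps_N+y')\in\sF^{w+2}$. Let $y\in\sB^0_w$ be the component of weight $w$ of $y'$. In weight $w+1$ we get
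\begin{equation}\label{eq.key}
D_2y+D_{w+2}\eps_N=0\qquad\text{in }\sB^0\otimes_{\F}\g^1.
\end{equation}

Let $Y=Y_0\oplus\cdots\oplus Y_w$ be the subcoalgebra generated by $y$ and $\eps_N$. It is finite dimensional over $\F$. By cocommutativity, it is spanned by $\eps_0,\ldots,\eps_N$ and by the elements $y_\sigma=(\sigma\otimes\Id)\Delta y\in\sB^0_{w-i}$, where $\sigma$ is a linear functional on $\sB^0_i$, $0\le i\le w$. If $i>0$, then \eqref{eq.D} and \eqref{eq.key} give
\[ \delta_2(y_\sigma)=(\sigma\otimes\Id)D_2y=-(\sigma\otimes\Id)D_{w+2}\eps_N=0,\]
because $D_{w+2}\eps_N\in\sB^0_0\otimes\g^1$. Thus $\delta_2$ vanishes on the subcoalgebra $Y_{<w}$, and so does $D_2$. By Lemma~\ref{lem.D}, applied to $\hq_2$, we have
\begin{equation}\label{eq.commute}
[\hq_2,\rho_x]=0\qquad\text{for every }x\in Y_{<w}.
\end{equation}

Let $S=S_0\oplus\cdots\oplus S_w$ be the commutative $\F$-algebra dual to $Y$. The restriction of $\rho$ to $Y\otimes C$ corresponds to an $S$-linear coalgebra endomorphism $\Phi=\Phi_0+\cdots+\Phi_w$ of $S\otimes C$, characterized by $\langle x,\Phi\rangle=\rho_x$ for $x\in Y$. Here $\Phi_i$ has weight $i$ and coefficients in $S_i$. The kernel of evaluation at $1\in Y_0$ is a nilpotent ideal of $S_0$, modulo which $\Phi_0$ is the identity. Hence $\Phi_0$ is a coalgebra automorphism, and $\pi\Phi_0^{-1}=u\pi$ for some $u\in S_0\otimes\End^0_{\K}(V)$. By \eqref{eq.commute}, the operators $\Phi_0,\ldots,\Phi_{w-1}$ commute with $\hq_2$. Therefore $F=\Phi_0^{-1}\Phi$ is an $R$-family for $R=\F\oplus S_1\oplus\cdots\oplus S_w$, and $F_1,\ldots,F_{w-1}$ commute with $\hq_2$.

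Pair the first tensor factor of \eqref{eq.key} with $s\in S$. By \eqref{eq.D} we get
\[ \bigl\langle y,\,s\,\pi[\hq_2,\Phi]\bigr\rangle+\bigl\langle\eps_N,\,s\,\pi[\hq_{w+2},\Phi]\bigr\rangle=0.\]
By linearity the same holds for $s\in S\otimes\End^0_{\K}(V)$. Take $s=u$. The first term becomes $\langle y,\pi[\hq_2,F_w]\rangle$. To compute the second, notice that $\sum_{j\le N}\eps_jt^j$ defines a morphism of algebras $S\to\F[t]/(t^{N+1})$ which sends both $\Phi$ and $\Phi_0$ to $E$. By \eqref{eq.E}, the second term is then the coefficient of $t^N$ in $\pi E^{-1}[\hq_{w+2},E]=(\lambda^w-1)q_{w+2}$. Hence
\[ \bigl\langle y,\pi[\hq_2,F_w]\bigr\rangle=-\binom wN q_{w+2}.\]

Now apply Lemma~\ref{lem.perfect} to $\ell=-\binom wN^{-1}\langle y,-\rangle$. Lemma~\ref{lem.special} gives $f\in G$ with $[\hq_2,f_i]=0$ for $i<w$ and $\pi[\hq_2,f_w]=q_{w+2}$. The coderivation
\[ fQf^{-1}-\hq_2=(fQ-\hq_2f)f^{-1}\]
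has no component of weight $\le w$. Its component of weight $w+1$ is $\hq_{w+2}-[\hq_2,f_w]$, whose corestriction is zero. So $(V,Q)$ is $w$-formal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.truncated}]
Lemma~\ref{lem.easy} gives $(1\Rightarrow2)$, and $(2\Rightarrow3)$ is trivial. Assume (3). We prove $w$-formality by induction on $w\le n$, the case $w=0$ being empty. By the induction hypothesis and Lemma~\ref{lem.invariance}, we may assume $q_i=0$ for $2<i<w+2$. Let $N$ be the largest element of $\sN$ dividing $w$. In $\F[t]$ we have $(1+t)^w=(1+t^N)^{w/N}$, so $\binom wN=w/N\ne0$ in $\F$. Proposition~\ref{prop.key} completes the induction.
\end{proof}

The isotopy used at step $w$ may have nonzero components of small weight. So, in contrast with characteristic $0$, we cannot compose infinitely many steps. For the remaining theorems we fix a single isotopy in advance, by a normalization condition.

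\begin{lemma}\label{lem.normalization}
Let $(V,Q)$ be a minimal algebra. Assume that there is a map $\Psi\colon G\to G$ such that, for every $h\in G$ and every $w\ge1$:
\begin{enumerate}
\item $\Psi(h)_w-h_w$ depends only on $h_1,\ldots,h_{w-1}$;
\item if $Q'=h^{-1}Qh$ has $q'_i=0$ for $2<i<w+2$, then $\hq\,'_{w+2}=[\hq_2,\Psi(h)_w]$.
\end{enumerate}
Then $(V,Q)$ is formal.
\end{lemma}

\begin{proof}
If $\Psi(h)_i=0$ for $0<i<w$, then $\Psi(h)_w$ is a coderivation $\widehat\alpha$. Subtracting $\alpha$ from the corestriction of $h$ leaves $h_1,\ldots,h_{w-1}$ unchanged and replaces $h_w$ by $h_w-\widehat\alpha$. By (1), the new isotopy has $\Psi(h)_i=0$ for $0<i\le w$. Starting from the identity, we obtain in the limit an isotopy $h$ with $\Psi(h)=\Id$. By (2) and induction on $w$, we have $h^{-1}Qh=\hq_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.descent}]
Formality is clearly preserved by extension of scalars. Conversely, let $F$ be a $K$-linear isotopy with $FQ=\hq_2F$. Take $\F=\K$, and $R$, $\phi$ as in Lemma~\ref{lem.separable}. For $h\in G$ put $F'=Fh$, and define
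\[ \Psi(h)=\Bigl(\Id+\sum_{i>0}s^iF'_i\Bigr)^{\phi}\in G.\]
The difference $F'_w-h_w$ depends only on $h_1,\ldots,h_{w-1}$, and $\phi$ takes the value $1$ on $(s^w)$. So Lemma~\ref{lem.special}(2) gives the first condition of Lemma~\ref{lem.normalization}.

With $Q'=h^{-1}Qh$ we have $F'Q'=\hq_2F'$. If $q'_i=0$ for $2<i<w+2$, this equation says that $[\hq_2,F'_i]=0$ for $i<w$ and $[\hq_2,F'_w]=\hq\,'_{w+2}$. The last operator is defined over $\K$, so Lemma~\ref{lem.special}(3) gives the second condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By Theorem~\ref{thm.truncated}, each of (2) and (3) is equivalent to $n$-formality for every $n$. For algebras of finite type this is equivalent to formality by Corollary~\ref{cor.limit}. In characteristic $0$ it implies that the classical spectral sequence degenerates at $E_2$, and hence formality for arbitrary $V$, by \cite[Theorem 6.3]{Ma} and its associative version \cite{MR}.
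\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.HS}]
If $hQh^{-1}=\hq_2$ and $\Phi_0$ is a linear Hasse--Schmidt derivation of $(V,\hq_2)$, then $h^{-1}\Phi_0h$ is a lifting of $\Phi_0$. This proves $(1\Rightarrow2)$, and $(2\Rightarrow3)$ is trivial.

Let $\Phi$ be a lifting of $E$. For $h\in G$ put $Q'=h^{-1}Qh$ and
\[ F'=h^{-1}\Phi^{-1}hE=h^{-1}\,(\Phi^{-1}E)\,(E^{-1}hE)\in\sG.\]
Let $\Psi(h)\in G$ be the value at $t=1$ of the middle factor of $F'$ in Lemma~\ref{lem.birkhoff}. By \eqref{eq.E}, the difference $F'_w-(\lambda^w-1)h_w$ depends only on $h_1,\ldots,h_{w-1}$. The coefficient of $t^w$ in $\lambda^w-1$ is $1$. So Lemma~\ref{lem.birkhoff} gives the first condition of Lemma~\ref{lem.normalization}.

Since $h^{-1}\Phi h$ commutes with $Q'$, we have $Q'F'=F'E^{-1}Q'E$. If $q'_i=0$ for $2<i<w+2$, then by \eqref{eq.E} this equation gives
\[ [\hq_2,F'_i]=0\quad(i<w),\qquad [\hq_2,F'_w]=(\lambda^w-1)\,\hq\,'_{w+2}.\]
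By Lemma~\ref{lem.birkhoff}, $\Psi(h)_w-F'_{w,w}$ is a polynomial in operators which commute with $\hq_2$. Hence $[\hq_2,\Psi(h)_w]=[\hq_2,F'_{w,w}]=\hq\,'_{w+2}$, and the second condition holds.
\end{proof}

\section{The role of the hypotheses}\label{sec.examples}

In this section $\K$ is a field of characteristic $p>0$, and we prove Theorem~\ref{thm.sharp}.

The examples in the Lie case come from one construction. Let $\s$ be an ordinary Lie algebra, and let $\s_x$ be a formal deformation of it, that is, a Lie bracket $[-,-]_x=\sum_i[-,-]_i\,x^i$ on $\s[[x]]$. Put $V^{-1}=\s$, $V^0=\K\xi$ and $V^i=0$ otherwise. Define
\[ q_{i+2}(\gamma_i(\xi)\,u\,v)=[u,v]_i,\qquad u,v\in\s,\]
and let the $q_n$ vanish on the other monomials. The equation $Q^2=0$ is the Jacobi identity of $\s_x$.

For degree reasons, an isotopy $f$ is given by the vectors $\pi f(\gamma_i(\xi))\in\K\xi$ and by a series $g=\Id+\sum_{i>0}g_ix^i$, where $g_i(u)=\pi f(\gamma_i(\xi)u)\in\s$. The map $\pi(fQ-\hq_2f)$ sends $\gamma_i(\xi)uv$ to the coefficient of $x^i$ in $g[u,v]_x-[gu,gv]_0$, and it vanishes on the other monomials. Therefore \emph{$(V,Q)$ is formal if and only if the deformation $\s_x$ is trivial, and it is $n$-formal if and only if $\s_x$ is trivial modulo $x^{n+1}$.}

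\begin{example}\label{ex.lie}
Let $w$ be a positive multiple of $p$. Choose $c\in\F_p$ with $c(1-4c)\ne0$: take $c=2$ if $p=3$, and $c=1$ otherwise. Let $\s_x$ have basis $z,y_1,y_2$ and brackets
\[ [z,y_1]=y_2,\qquad [z,y_2]=y_2-(c+x^w)y_1,\qquad [y_1,y_2]=0.\]
Then $V$ has dimension $4$ and $Q=\hq_2+\hq_{w+2}$.

The derived algebra is spanned by $y_1,y_2$, and $z$ acts on it by a matrix $M(x)$ of trace $1$ and determinant $c+x^w$. A trivialization modulo $x^{w+1}$ would conjugate $M(x)$ to $\alpha M(0)$ for some $\alpha\in\K[x]/(x^{w+1})$. The trace gives $\alpha=1$, and then the determinant gives a contradiction. So $(V,Q)$ is not $w$-formal.

As a graded space, the classical complex of $(V,Q)$ is, up to shifts, the direct sum of the $\K[[x]]$-linear cochain complexes $C^*(\s_x,\s_x)$ and $C^*(\s_x,\K[[x]])$. The summands consist of the maps with values in $\s$ and in $\K\xi$, respectively. A constant $j$-cochain multiplied by $x^i$ has filtration degree $i+j$. The only component of the differential which mixes the summands is the product with $\partial_x[-,-]_x$, and this is zero because $p$ divides $w$. To prove degeneration at $E_2$, it is therefore enough to find $\K[[x]]$-bases of the two complexes in which the differentials have constant coefficients.

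Since $V$ is finite dimensional, we may assume $\K$ algebraically closed. By Hensel's lemma we can choose new vectors $y_1,y_2$ with $[z,y_i]=\mu_iy_i$. By the choice of $c$, the series $\mu_1$, $\mu_2$ and $\mu_1\pm\mu_2$ are units. Give $z,y_1,y_2$ the bidegrees $(0,0),(1,0),(0,1)$. The cochains have bidegrees $(a,b)$ with $a,b\in\{0,\pm1\}$, and $z$ acts in bidegree $(a,b)$ as $a\mu_1+b\mu_2$. By Cartan's formula, the summands with $(a,b)\ne(0,0)$ are contractible over $\K[[x]]$.

In bidegree $(0,0)$, the complex with trivial coefficients has basis $1,z^*$ and zero differential. The other complex has basis $z$, $z^*\otimes z$, $y_i^*\otimes y_i$, $z^*y_i^*\otimes y_i$, and its nonzero differentials are
\[ z\mapsto\pm\sum_i\mu_i\,y_i^*\otimes y_i,\qquad z^*\otimes z\mapsto\pm\sum_i\mu_i\,z^*y_i^*\otimes y_i.\]
Hence both complexes are direct sums of shifted copies of $\K[[x]]$ and of $\K[[x]]\xrightarrow{1}\K[[x]]$, as required.
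\end{example}

\begin{example}\label{ex.ass}
Let again $w$ be a positive multiple of $p$. Consider the quiver with vertices $s_1,s_2,o,t_1,t_2$ and arrows
\[ a_i\colon s_i\to o,\qquad x\colon o\to o,\qquad b_j\colon o\to t_j,\qquad c_{ij}\colon s_i\to t_j\qquad(i,j=1,2).\]
The $c_{ij}$ have degree $-1$ and the other arrows have degree $0$. On the completed path algebra put $dc_{ij}=a_i\,f_{ij}(x)\,b_j$, where $f_{11}=1+x^w$ and $f_{ij}=1$ otherwise. This is the dual bar construction of a minimal $A_\infty[1]$-algebra $(V,Q)$, strictly unital and augmented over $\K^5$. The space $V^{-1}$ is spanned by the vertices, $V^0$ is dual to $a_i,x,b_j$, and $V^1$ is dual to the $c_{ij}$. We have $Q=\hq_2+\hq_{w+2}$.

Since $\K^5$ is separable, the normalized Hochschild cochains relative to $\K^5$ give the classical spectral sequence from $E_2$ on. They form a complex with three terms. In degree $-1$ there are the closed paths. In degree $0$ there are the derivations
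\[ x\mapsto u(x),\qquad a_i\mapsto a_i\alpha_i(x),\qquad b_j\mapsto\beta_j(x)b_j,\qquad c_{ij}\mapsto\kappa_{ij}c_{ij},\]
and in degree $1$ the derivations $c_{ij}\mapsto a_ig_{ij}(x)b_j$. The first differential sends a closed path to its inner derivation, and does not depend on the $f_{ij}$. Up to sign, the second one is
\[ g_{ij}=(\alpha_i+\beta_j-\kappa_{ij})f_{ij}+u\,\partial_xf_{ij}.\]
Since $\partial_xf_{ij}=0$, dividing $g_{ij}$ by $f_{ij}$ gives a filtered isomorphism with the complex of $(V,\hq_2)$. So the classical spectral sequence degenerates at $E_2$.

Suppose that $(V,Q)$ is $w$-formal. Then some $h\in G$ satisfies $\pi Qh=\pi h\hq_2$ on tensors of length $\le w+2$. Restrict this equality to tensors in $V^0$ and dualize. We get an automorphism $\sigma$ of the completed free algebra $\K\langle\!\langle a_1,a_2,x,b_1,b_2\rangle\!\rangle$, tangent to the identity, with the following property: every word of length $\le w+2$ occurring in $\sigma(a_i)f_{ij}(\sigma x)\sigma(b_j)$ contains a subword $a_kb_l$.

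Let $a_i\alpha_i(x)$, $\tau(x)$ and $\beta_j(x)b_j$ be the parts of $\sigma(a_i)$, $\sigma(x)$ and $\sigma(b_j)$ made of words of the form $a_ix^n$, $x^n$ and $x^nb_j$, respectively. The coefficients of the words $a_ix^nb_j$ give
\[ \alpha_i\,f_{ij}(\tau)\,\beta_j\equiv1\pmod{x^{w+1}}.\]
Hence $f_{11}(\tau)f_{22}(\tau)\equiv f_{12}(\tau)f_{21}(\tau)$, that is, $\tau^w\equiv0$ modulo $x^{w+1}$. This is impossible, since $\tau=x+\cdots$.
\end{example}

Examples~\ref{ex.lie} and~\ref{ex.ass} prove item (1) of Theorem~\ref{thm.sharp}. For $w=p$ they show that the range $n<p$ of \cite{E2} is optimal for the classical spectral sequence. For $w=p^i$ we have $\lambda^w=1+t^w$, so $E$ commutes with $Q$ modulo $t^w$. By \eqref{eq.D}, the elements $\eps_1,\ldots,\eps_{w-1}$ are then cocycles of $(\sB,D)$. This proves item (2).

\begin{example}
The failure of faithfully flat descent in positive characteristic was observed in \cite{E2}. We show that it occurs for every field extension $\K\subset K$ which is not separable. By Mac Lane's criterion there are $a_0,\ldots,a_m\in\K$, linearly independent over $\K^p$, and $u_1,\ldots,u_m\in K$ with $a_0+\sum_{i>0}u_i^pa_i=0$. Let
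\[ M=\K[[x]][T_0,\ldots,T_m]/(T_0^p-a_0x^p,\ T_1^p-a_1,\ \ldots,\ T_m^p-a_m),\]
with its monomial basis. Let $\s_x$ be the semidirect product of the abelian ideal $M$ and the abelian Lie algebra with basis $z_0,\ldots,z_m$, where $z_i$ acts by multiplication by $T_i$.

Over $K$, replace $z_0$ by $z_0+x\sum_{i>0}u_iz_i$ and $T_0$ by $T_0+x\sum_{i>0}u_iT_i$. The last element has $p$th power zero, so the structure constants no longer depend on $x$. Thus $(V,Q)$ is formal over $K$.

In $\s$ we have $(\ad z_0)^p=0$. A trivialization over $\K[x]/(x^{p+1})$ would therefore give an element $z\equiv z_0\pmod x$ with $(\ad z)^p=0$. Write $z\equiv\sum\beta_iz_i$ modulo $M$. Then $(\ad z)^p$ acts on $M$ as the scalar $\beta_0^pa_0x^p+\sum_{i>0}\beta_i^pa_i$. The coefficient of $x^p$ in this scalar has the form $a_0+\sum_{i>0}b_i^pa_i$ with $b_i\in\K$, and so it is not zero. Hence $(V,Q)$ is not $p$-formal over $\K$.

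In particular $q_{p+2}$ is not a coboundary over $\K$, hence not over $K$ either, although the algebra is formal over $K$. Finally, for finite dimensional $V$ the divided power spectral sequence taken over the ground field itself commutes with field extensions. In our example it therefore degenerates at $\sE_2$. Every imperfect field has an extension which is not separable, so item (3) is proved.
\end{example}

\begin{example}
For $r\ge1$ let $M_r=\K[[x]][T]/(T^{p^r}-x^{p^r})$. Let $\s$ have as a basis the elements $z_0,z_1,z_2,\ldots$ and the monomials $T^i\in M_r$, for $r\ge1$ and $0\le i<p^r$. The bracket of $\s_x$ is defined as follows. The $z_i$ commute, and the $M_r$ span an abelian ideal. The element $z_0$ acts on every $M_r$ by multiplication by $T$. For $r\ge1$, the element $z_r$ acts as the identity on $M_r$ and as zero on the other summands.

Modulo $x^{p^m}$ the deformation is trivial: replace $z_0$ by $z_0-x(z_1+\cdots+z_{m-1})$, and replace $T$ by $T-x$ in $M_1,\ldots,M_{m-1}$. So $(V,Q)$ is $n$-formal for every $n$.

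Suppose that $\s_x$ is trivial. In $\s$, the monomial $T^{p^r-1}\in M_r$ is a bracket and commutes with $z_0$. So in $\s_x$ there are an element $z\equiv z_0$ and brackets $v_r\equiv T^{p^r-1}\in M_r$ modulo $x$, such that $[z,v_r]_x=0$. Being a bracket, $v_r$ has no component along the $z_i$. Let $\beta_i\in\K[[x]]$ be the coefficient of $z_i$ in $z$. The component of $v_r$ in $M_r$ is nonzero and is killed by $\beta_0T+\beta_r$. It is then killed by the scalar
\[ (\beta_0T+\beta_r)^{p^r}=(\beta_0x+\beta_r)^{p^r},\]
and so $\beta_r=-\beta_0x$ for every $r\ge1$. Thus the coefficient of $x$ in $z\in\s[[x]]$ has infinitely many nonzero coordinates, which is impossible. This proves item (4).
\end{example}

\begin{thebibliography}{99}

\bibitem{AS} M. Abouzaid and I. Smith: \emph{The symplectic arc algebra is formal.} Duke Math. J. \textbf{165} (2016); \texttt{arXiv:1311.5535}.

\bibitem{CK} A. Connes and D. Kreimer: \emph{Renormalization in quantum field theory and the Riemann--Hilbert problem I.} Comm. Math. Phys. \textbf{210} (2000), 249--273.

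\bibitem{DGMS} P. Deligne, P. Griffiths, J. Morgan and D. Sullivan: \emph{Real homotopy theory of K\"ahler manifolds.} Invent. Math. \textbf{29} (1975), 245--274.

\bibitem{DCH} G. C. Drummond-Cole and G. Horel: \emph{Homotopy transfer and formality.} Ann. Inst. Fourier \textbf{71} (2021); \texttt{arXiv:1906.03475}.

\bibitem{E1} C. Emprin: \emph{Kaledin classes and formality criteria.} \texttt{arXiv:2404.17529}.

\bibitem{E2} C. Emprin: \emph{Formality transmission.} Preprint (2026); \texttt{arXiv:2610.39767}.

\bibitem{GS} M. Gerstenhaber and S. D. Schack: \emph{Relative Hochschild cohomology, rigid algebras, and the Bockstein.} J. Pure Appl. Algebra \textbf{43} (1986), 53--74.

\bibitem{GM} W. M. Goldman and J. J. Millson: \emph{The deformation theory of representations of fundamental groups of compact K\"ahler manifolds.} Publ. Math. I.H.E.S. \textbf{67} (1988), 43--96.

\bibitem{HS} S. Halperin and J. Stasheff: \emph{Obstructions to homotopy equivalences.} Adv. Math. \textbf{32} (1979), 233--279.

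\bibitem{Ho} M. E. Hoffman: \emph{Quasi-shuffle products.} J. Algebraic Combin. \textbf{11} (2000), 49--68.

\bibitem{Ka} D. Kaledin: \emph{Some remarks on formality in families.} Mosc. Math. J. \textbf{7} (2007), 643--652.

\bibitem{LH} K. Lef\`evre-Hasegawa: \emph{Sur les $A_\infty$-cat\'egories.} Thesis, Universit\'e Paris 7 (2003); \texttt{arXiv:math/0310337}.

\bibitem{Lu} V. Lunts: \emph{Formality of DG algebras (after Kaledin).} J. Algebra \textbf{323} (2010), 878--898.

\bibitem{Ma} M. Manetti: \emph{On some formality criteria for DG-Lie algebras.} J. Algebra \textbf{438} (2015), 90--118; version with erratum, \texttt{arXiv:1310.3048v3}.

\bibitem{MR} V. Melani and M. Rubi\'o: \emph{Formality criteria for algebras over operads.} J. Algebra \textbf{529} (2019); \texttt{arXiv:1712.09229}.

\bibitem{MM} J. W. Milnor and J. C. Moore: \emph{On the structure of Hopf algebras.} Ann. of Math. \textbf{81} (1965), 211--264.

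\bibitem{Ml} B. Mladenov: \emph{Deformations of cohomology classes and spectral sequences.} Preprint (2026); \texttt{arXiv:2610.32593}.

\bibitem{OG} J.-M. Oudom and D. Guin: \emph{On the Lie enveloping algebra of a pre-Lie algebra.} J. K-Theory \textbf{2} (2008), 147--167.

\bibitem{Su} D. Sullivan: \emph{Infinitesimal computations in topology.} Publ. Math. I.H.E.S. \textbf{47} (1977), 269--331.

\bibitem{Sw} M. E. Sweedler: \emph{Hopf algebras with one grouplike element.} Trans. Amer. Math. Soc. \textbf{127} (1967), 515--526.

\end{thebibliography}

\end{document}
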